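\documentclass{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathsf{e}}
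\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\DD}{\mathbf{D}}

\begin{document}

\title[Composition factors for the incidence correspondence]{Spin-carry words and composition factors\\ of the cohomology of the incidence correspondence\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the intermediate cohomology of line bundles on the incidence correspondence $X\subset\PP^{n-1}\times\PP^{n-1}$ in characteristic $p$. O'Dorney expressed its characters for $n=3$ by even-carry polynomials, and Kyomuhangi--Marangone--Raicu--Reed recently obtained a generating function for all $n$. We observe that the sum of the cohomology groups along a diagonal of the Picard group is a module for the hyperalgebra of $\Spin_{2n}$. We determine all of its composition factors, with multiplicities, for every $n\geq3$ and every $p$. They are indexed by \emph{spin-carry words}, base-$p$ expansions in which the quantity carried is a half-spin representation. This gives a non-recursive, subtraction-free formula for the cohomology in terms of irreducible characters. We also show that the primitive cohomology is semisimple and multiplicity-free, and we prove, with some adjustments to their statements, O'Dorney's conjectures on primitive cohomology, on the existence of tiles, and on the general shape of the characters.
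\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p>0$, the cohomology of a line bundle on a flag variety is no longer given by the Borel--Weil--Bott theorem. A basic test case is the \emph{incidence correspondence} $X\subset\PP^{n-1}\times\PP^{n-1}$, cut out by
\[
\omega=z_1w_1+\cdots+z_nw_n.
\]
Throughout, $n\geq3$ and the ground field $\Bbbk$ is algebraically closed of characteristic $p$. As explained by Gao and Raicu \cite{GR}, the problem for $X$ reduces to the $\SL_n$-modules
\[
K(d,e)=H^{n-2}\big(X,\mathcal O_X(e,1-d-n)\big),\qquad d\geq0,\ e\geq1,
\]
whose characters we denote by $\kappa(d,e)$.

For $n=3$, O'Dorney \cite[Theorem 3.7]{OD} gave a non-recursive formula for $\kappa(d,e)$ in terms of even-carry polynomials. Kyomuhangi, Marangone, Raicu and Reed then treated all $n$, by a recurrence \cite{KMRR24} and most recently by a closed generating function built from Verlinde algebras \cite[Theorem 1.3]{KMRR26}. The latter is the closest predecessor of this paper. It determines the characters, but it involves cancellation and does not identify composition factors.

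We use a larger symmetry. The group $\Spin_{2n}$ of the quadratic form $\omega$ does not act on $X$, but its hyperalgebra acts on each of the spaces
\[
K_\ell=\bigoplus_{e-d-1=\ell}K(d,e),\qquad \ell\in\ZZ.
\]
Our main result (Theorem \ref{thm:main}) lists the composition factors of $K_\ell$, with their multiplicities, for all $n$, $p$ and $\ell$. Each factor is a Steinberg tensor product $L(\lambda_0)\otimes FL(\lambda_1)\otimes F^2L(\lambda_2)\otimes\cdots$. The ``digits'' $\lambda_i$ come from the five families of Table \ref{tab:digits}, and consecutive digits are linked by a carry that is either trivial or a half-spin representation. The picture resembles Doty's description of symmetric powers by carry patterns \cite{Doty}. Taking graded pieces gives a subtraction-free formula for $\kappa(d,e)$.

In Section \ref{sec:conj} we turn to the conjectures of \cite{OD}. We show that the primitive cohomology lies in $K_0$ and is a direct sum of distinct simple modules. For $p=2$ it is simple, so the Nim polynomials are the graded pieces of one irreducible character. For $n=3$ the two half-spin carries are the even carries $0$ and $2$. We also construct the conjectured tiles and prove the conjectured formula for general $\kappa(d,e)$. We do not determine the extensions between the composition factors of $K_\ell$, nor how these factors decompose under $\SL_n$.

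\section{Representations of \texorpdfstring{$\Spin_{2n}$}{Spin(2n)} in characteristic \texorpdfstring{$p$}{p}}

\subsection{Simple modules and spinors}
Let $W$ be the span of the $z_i$ and $w_i$, and let $R=\Sym W$. Let $G=\Spin_{2n}$ act on $R$ fixing $\omega$, and let $\U$ be its hyperalgebra. The root vectors act on $R$ as
\begin{equation}\label{eq:roots}
z_a\partial_{w_b}-z_b\partial_{w_a},\qquad z_b\partial_{z_a}-w_a\partial_{w_b},\qquad w_a\partial_{z_b}-w_b\partial_{z_a}\qquad(a\neq b).
\end{equation}
In characters, $z_i$ contributes $x_i$ and $w_i$ contributes $x_i^{-1}$. A vector of \emph{weight} $\lambda$ contributes $x^{-\lambda}$. The negative roots are those contributing $x_ax_b$ or $x_b/x_a$ with $a<b$. Thus $\lambda$ is dominant if $|\lambda_1|\leq\lambda_2\leq\cdots\leq\lambda_n$, and restricted if moreover $\lambda_1+\lambda_2$ and all $\lambda_{i+1}-\lambda_i$ are less than $p$. Put $\one=(1,\ldots,1)$ and $\varpi=\frac12\one$, and write $|u|$ for the sum of the entries of a vector $u$.

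Many of our modules have a second grading, the \emph{level}, which we record in characters by a variable $t$. We write $F$ for the Frobenius twist. On characters it raises every variable to the $p$th power.

Let $L(\lambda)$ be the simple $\U$-module of highest weight $\lambda$. Steinberg's theorem holds in the form
\begin{equation}\label{eq:steinberg}
L(\lambda+p\mu)\cong L(\lambda)\otimes FL(\mu)
\end{equation}
for $\lambda$ restricted and $\mu$ any integral weight \cite[\S3.6]{And}. Our infinite-dimensional modules $N$ have $x$-degree bounded below and are finite-dimensional in each $x$-degree. For any bound, such a module has a finite filtration whose factors are simple or vanish in degrees up to that bound. So the composition multiplicities $[N:L(\lambda)]$ are defined, and they are determined by $\ch N=\sum_\lambda[N:L(\lambda)]\ch L(\lambda)$.

Let $S=\Lambda[\theta_1,\ldots,\theta_n]$ be the spin module, placed in level $0$, with $\theta_I$ contributing $x^{-\varpi}\prod_{i\in I}x_i$. The operators $\theta_i$, $\partial_{\theta_i}$ generate the Clifford algebra $\End S$. Write $\bar\lambda=(-\lambda_1,\lambda_2,\ldots,\lambda_n)$. The even and odd parts of $S$ are $S^+=L(\varpi)$ and $S^-=L(\bar\varpi)$, and we set $S^0=\Bbbk$. The operators
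\[
\phi=\sum_i(z_i\partial_{\theta_i}+w_i\theta_i),\qquad \psi=\sum_i(\theta_i\partial_{z_i}+\partial_{w_i}\partial_{\theta_i}),\qquad \Delta=\sum_i\partial_{z_i}\partial_{w_i}
\]
on $S\otimes R$ commute with $G$ and satisfy
\begin{equation}\label{eq:relations}
\phi^2=\omega,\qquad\psi^2=\Delta,\qquad\phi\psi+\psi\phi=[\Delta,\omega]=n+\sum_i(z_i\partial_{z_i}+w_i\partial_{w_i}).
\end{equation}

The swap $z_1\leftrightarrow w_1$ induces an automorphism of $\End S$, necessarily inner. It therefore acts on $S\otimes R$, commuting with $\phi$ and $\psi$ and exchanging $S^+$ with $S^-$. We call this \emph{conjugation}. For dominant $\lambda$, the conjugate of $L(\lambda)$ is $L(\bar\lambda)$. The dual of $L(\lambda)$ is $L(\lambda)$ for $n$ even and $L(\bar\lambda)$ for $n$ odd.

\subsection{Tilting modules}
Let $\ee,\ff,\hh$ be the standard generators for $\SL_2$. The weight of a vector in an $\SL_2$-module $N$ is its level, and $N_j$ is the part of level $j$. A vector is \emph{semi-invariant} if it is killed by all divided powers $\ee^{(k)}$, $k\geq1$. Put $[r]=(t^r-t^{-r})/(t-t^{-1})$. Let $T(j)$ be the indecomposable tilting module of highest weight $j$, and $\tau_j$ its character. Sums, summands and tensor products of tilting modules are tilting. We use the following facts \cite{Don}, \cite[II.E]{Jan}.
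\begin{enumerate}[(T1)]
\item For $j\leq p-1$, $\tau_j=[j+1]$ and $\ee$ is a single Jordan block on $T(j)$. For $j\geq p-1$, $T(j)$ is free over $\Bbbk[\ee]/(\ee^p)$.
\item $\tau_{p+s-1}=[p](t^s+t^{-s})$ for $1\leq s\leq p$. For $i\geq1$ and $0\leq s\leq p-1$, we have $T(pi+s-1)=T(p+s-1)\otimes FT(i-1)$.
\item Let $N,N'$ be tilting, and suppose $N$ has no level above $j$. Then every linear map from $N_j$ to the semi-invariants in $N'_j$ extends to a homomorphism. If $j>0$, then $\ff$ is injective on $N_j$.
\end{enumerate}
By (T2), if $j+1=\sum_{k\leq r}a_kp^k$ in base $p$ with $a_r\neq0$, then
\begin{equation}\label{eq:tau}
\tau_j=[a_rp^r]\prod_{k<r,\ a_k\neq0}\big(t^{a_kp^k}+t^{-a_kp^k}\big).
\end{equation}

We need the analogue of this theory for $\osp(1|2)$, including $p=2$. An \emph{$\osp$-module} is a finite-dimensional $\SL_2$-module with operators $\phi,\psi$ such that
\[
\phi^2=\ee,\qquad\psi^2=-\ff,\qquad\phi\psi+\psi\phi=\hh,
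\]
and such that $\SL_2$ transforms $(\phi,-\psi)$ as it does the standard basis of $T(1)$. In particular $\phi$ commutes with $\ee^{(k)}$, and $\ee^{(k)}\psi=\psi\ee^{(k)}-\phi\ee^{(k-1)}$. We call an $\osp$-module \emph{tilting} if it is tilting for $\SL_2$.

For example, let $\mathcal P=\Bbbk[z_1,y_1,\ldots,z_n,y_n]\otimes S$, with $\SL_2$ acting on each pair $(z_i,y_i)$ so that $\ee=\sum z_i\partial_{y_i}$, and with
\begin{equation}\label{eq:P}
\phi=\sum_i(z_i\partial_{\theta_i}+\theta_i\partial_{y_i}),\qquad\psi=\sum_i(\theta_i\partial_{z_i}-y_i\partial_{\theta_i}).
\end{equation}
A monomial has \emph{multidegree} $u$ if it has degree $u_i$ in $z_i,y_i,\theta_i$ for each $i$. If all $u_i\leq p-1$, then the multidegree $u$ part $\mathcal P_u$ is a tilting $\osp$-module with top level $|u|$.

A semi-invariant killed by $\phi$ is \emph{singular}. Put $\Pi=1+\phi\psi$. The relations show that if $v$ is semi-invariant, then $\phi v$ and $\Pi v$ are singular, and that if $v$ is singular, then $\psi v$ is semi-invariant. A singular vector of level $0$ is $\SL_2$-invariant, so it is also killed by $\psi=[\phi,\ff]$.

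For $\osp$-modules $N$ and $N'$, the space $\Hom_\Bbbk(N,N')$ is an $\osp$-module under supercommutators, where parity means parity of the level. Hence, for any $\SL_2$-linear $g\colon N\to N'$, the map
\begin{equation}\label{eq:average}
g^\natural=\Pi(g)=g+\phi(\psi g-g\psi)+(\psi g-g\psi)\phi
\end{equation}
is a homomorphism of $\osp$-modules.

\begin{lem}\label{lem:extend}
Let $N,N'$ be tilting $\osp$-modules, and suppose $N$ has no level above $j$. Every linear map $g$ from $N_j$ to the singular vectors in $N'_j$ extends to a homomorphism of $\osp$-modules.
\end{lem}
\begin{proof}
If $j>0$, then $\psi$ is injective on $N_j$, because $\psi^2=-\ff$ is. Applying (T3) to the two parities of $N$ separately, we extend $g$ to an $\SL_2$-linear map with $g\psi=\psi g$ on $N_j$. If $j=0$, this equation is automatic. By \eqref{eq:average}, $g^\natural=g$ on $N_j$.
\end{proof}

\begin{prop}\label{prop:osp}
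For each $j\geq0$ there is a unique indecomposable tilting $\osp$-module $\tilde T(j)$ with top level $j$. Let $\tilde\tau_j$ be its character.
\begin{enumerate}[$($a$)$]
\item If $j\leq p-1$, then $\tilde\tau_j=t^j+t^{j-1}+\cdots+t^{-j}$, and $\phi$ is a single Jordan block.
\item If $j=pi+s$ with $i\geq1$ and $0\leq s\leq p-1$, then $\tilde T(j)$ is free over $\Bbbk[\phi]/(\phi^{2p})$, and
\[
\tilde\tau_j=[p]\,(t^{s+1}+t^s+t^{-s}+t^{-s-1})\,F\tau_{i-1}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be indecomposable with top level $j$. By Lemma \ref{lem:extend}, the local ring $\End N$ surjects onto $\End_\Bbbk N_j$, so $N_j$ is a line $\Bbbk v$. Given two such modules, the lemma provides maps in both directions whose composites are not nilpotent. This proves uniqueness. For $j\leq2p-1$, existence follows by taking a summand of some $\mathcal P_u$. The choice $u=(j,0,\ldots,0)$ gives (a).

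Let $p\leq j\leq2p-1$. Put $k=j$ if $j<2p-1$, and $k=j-1$ if $j=2p-1$. Write $N=N'\oplus N''$, where $N'$ is the sum of the levels congruent to $k$ modulo $2$. On $N_k$ consider the identity in the first case, and $-\psi\phi$ in the second. Since $\phi\psi v=jv$, this is an idempotent of rank one. It extends to an $\SL_2$-linear idempotent $\pi$ with image $T\cong T(k)$ and with $\pi N''=0$. By \eqref{eq:average}, $\pi^\natural v$ equals $(j+1)v$ in the first case and $-jv$ in the second. Therefore $\pi^\natural$ is an automorphism of $N$.

On $C=N'\cap\ker\pi$ we have $\pi^\natural=-\pi\psi\phi$. This identifies $C$ with a direct summand of $T$, and it vanishes on $C_k$. Hence $C=0$ and $N'=T$. On $N''$ we have $\pi^\natural=\psi\pi\phi-\phi\pi\psi$, which factors $\SL_2$-linearly through $T(1)\otimes T$. So $N''$, like $N'$, is free over $\Bbbk[\ee]/(\ee^p)$. Since $\ee=\phi^2$, every Jordan block of $\phi$ has size $2p$, and $\dim N''=\dim N'=2p$. The two parities contain $v$ and $\psi v\neq0$, so they have summands $T(j)$ and $T(j-1)$. By dimension they equal these modules, except that for $j=p$ the second one is $T(p-1)^{\oplus2}$. This proves (b) for $i=1$.

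Finally, $N\otimes FT(i-1)$ is a tilting $\osp$-module by (T2), with $\phi$ and $\psi$ acting on the first factor. It is free over $\Bbbk[\phi]/(\phi^{2p})$, so each nonzero summand meets both parities. One parity is $T(k)\otimes FT(i-1)$, which is indecomposable by (T2). Hence $N\otimes FT(i-1)=\tilde T(j+p(i-1))$.
\end{proof}

\subsection{The truncated symmetric algebra}
Let $B=R/(z_i^p,w_i^p)_i$ and $\tilde B=S\otimes B$. The level on $B$ is the degree minus $n(p-1)$. We decompose these $G$-modules by means of a commuting action of $\SL_2$ or $\osp(1|2)$. In characteristic zero these are familiar dual pairs \cite{Howe}, \cite[\S5]{SV}. The use of tilting modules for one member of a dual pair to find simple modules for the other goes back to \cite{Don,AR,MP}.

The map $z^bw^{(p-1)\one-a}\mapsto z^by^a/(a_1!\cdots a_n!)$ identifies $B$ with $\Bbbk[z,y]/(z_i^p,y_i^p)_i$. It turns $w_i$ into $\partial_{y_i}$ and $\partial_{w_i}$ into $-y_i$, so $\phi$ and $\psi$ become \eqref{eq:P}. Thus $B$ is an $\SL_2$-module with $\ee=\omega$ and $\ff=-\Delta$. It is tilting, because $\Bbbk[z_i,y_i]/(z_i^p,y_i^p)$ is a sum of modules $T(j)$ with $j\leq p-1$. Likewise $\tilde B$ is a tilting $\osp$-module. Multidegree $u$ corresponds to the weight $(p-1)\one-u$ in $B$, and to $(p-\frac12)\one-u$ in $\tilde B$.

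The action of $\SL_2$ commutes with $G$ and with conjugation. Indeed, $B$ embeds in the divided power algebra of $W$, and $\ee^{(k)}$ is multiplication by the $k$th divided power of $\omega$ there. In the same way $\ff^{(k)}$ is the $k$th divided power of $-\Delta$.

Let $A_j$ be $\Hom_{\SL_2}(T(j),B)$ modulo the maps that are not split injective. Define $\tilde A_j$ in the same way from $\tilde T(j)$ and $\tilde B$. These are $G$-modules, each isomorphic to its conjugate, and
\begin{equation}\label{eq:chB}
\ch B=\sum_j\tau_j\ch A_j,\qquad\ch\tilde B=\sum_j\tilde\tau_j\ch\tilde A_j.
\end{equation}
They are also self-dual. To see this, combine the socle pairing on $B$ with the $G$-invariant pairing on $S$ for which $\theta_i$ and $\partial_{\theta_i}$ are self-adjoint. Then $\ee^{(k)}$, $\ff^{(k)}$, $\phi$ are self-adjoint, $\psi$ is skew-adjoint, and opposite levels are paired. Transposition with these signs is a duality on tilting modules that preserves characters. It therefore fixes each $T(j)$ and $\tilde T(j)$.

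For $0\leq j\leq n(p-1)$, let $\mu(j)=(p-1,\ldots,p-1,a,0,\ldots,0)$, with $0\leq a\leq p-1$, be the partition of $j$ of this shape. Put
\[
\alpha_j=(p-1)\one-\mu(j),\qquad\beta_j=(p-2)\varpi-(j,0,\ldots,0),\qquad\gamma_u=(p-1)\varpi-u.
\]
For $0\leq j\leq p-1$, define a set $\mathcal S_j$ of partitions with at most $n$ parts as follows.
\begin{itemize}
\item For $p\geq5$: $\mathcal S_0=\{\emptyset,(1,1,1)\}$, $\mathcal S_{p-1}=\{(p-1),(p-2,1,1)\}$, and otherwise $\mathcal S_j=\{(j),(j,1)\}$.
\item For $p=3$: $\mathcal S_0=\{(1^k):3\mid k\}$, $\mathcal S_1=\{(1^k):3\nmid k\}$, and $\mathcal S_2=\{(2)\}\cup\{(1^k):3\mid k,\ k>0\}$.
\item For $p=2$: $\mathcal S_0=\{\emptyset\}$ and $\mathcal S_1=\{(1)\}$.
\end{itemize}
The \emph{positive part} of a character consists of the terms whose weight has all coordinates positive.

\begin{prop}\label{prop:trunc}
The modules $A_j$ and $\tilde A_j$ vanish for $j>n(p-1)$. Otherwise:
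\begin{enumerate}[$($a$)$]
\item for $j\geq p-1$, $A_j=L(\alpha_j)$;
\item for $j\geq p$, $\tilde A_j=L(\alpha_j+\varpi)\oplus L(\alpha_j+\bar\varpi)$;
\item for $j\leq p-2$, the positive part of $\ch A_j$ is $x^{-p\varpi}\ch L(\beta_j)$;
\item for $j\leq p-1$, the positive part of $\ch\tilde A_j$ is $x^{-p\varpi}\sum_{u\in\mathcal S_j}\ch L(\gamma_u)$.
\end{enumerate}
The weights $\alpha_j$, $\alpha_j+\varpi$, $\beta_j$, $\gamma_u$ named in (a)--(d), respectively, are restricted.
\end{prop}
\begin{proof}
The first and last assertions are immediate. In Steps 1--4 we treat $\tilde A_j$, assuming that $j\geq p$ or $p\geq5$.

\emph{Step 1: simple quotients.} Let $Z_j$ be the $G$-module of singular vectors of level $j$ in $\tilde B$. By Lemma \ref{lem:extend}, evaluation at a top vector maps $\Hom(\tilde T(j),\tilde B)$ onto $Z_j$. No map in the kernel is injective, so $\tilde A_j$ is a quotient of $Z_j$.

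Suppose that $L(\lambda)$ is a quotient of $\tilde A_j$. After conjugating, we may assume $\lambda_1>0$. Then $\lambda=(p-\frac12)\one-u$ for a partition $u$ with parts at most $p-1$. In multidegree $u$ and below, $\tilde B$ agrees with $\mathcal P$. There is a nonzero linear form $\chi$ on the multidegree $u$ part of $Z_j$ that kills the image of $Z_j$ under every negative root vector. Up to sign these root vectors are, for $a<b$,
\[
J_{ab}=z_ay_b-z_by_a-\theta_a\theta_b,\qquad E_{ab}=z_b\partial_{z_a}+y_b\partial_{y_a}+\theta_b\partial_{\theta_a}.
\]

\emph{Step 2: either $|u|\leq j+1$, or $j=0$ and $u=(1,1,1)$.} By the first fundamental theorem for $\SL_2$, which holds in every characteristic \cite{DCP}, the ring $\mathcal I$ of semi-invariants in $\mathcal P$ is generated by the $z_a$, $\theta_a$ and $J_{ab}$. Let $\mathcal J\subset\mathcal I$ be the ideal generated by the $J_{ab}$. The operators $\phi$ and $\Pi$ commute with $J_{ab}$ and send $\mathcal I$ to singular vectors. So $\chi$ kills $\phi\mathcal J$ and $\Pi\mathcal J$. The Pl\"ucker relations give
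\begin{equation}\label{eq:plucker}
\phi(\theta_a\theta_b\theta_c)=-(z_aJ_{bc}+z_bJ_{ca}+z_cJ_{ab}),\qquad3\,\theta_a\theta_b\theta_c\theta_d\in\mathcal J.
\end{equation}

Suppose $j=0$, so that $p\geq5$. Every singular vector $v$ of level $0$ equals $\Pi v$. Hence $\chi(\Pi\theta_I)\neq0$ for some $I$, and $|I|\leq3$ by \eqref{eq:plucker}. Since $\Pi\theta_a=0$ and $\Pi(\theta_a\theta_b)=J_{ab}$, we get $u=\emptyset$ or $u=(1,1,1)$.

Suppose $j>0$. A singular vector $v$ of level $j$ lies in $\sum_az_a\mathcal I$ and equals $\Pi v-\phi(\psi v)$. For $v'\in\mathcal I$ we have $\Pi(z_av')=\phi(\theta_av'+\theta_a\Pi v')$. Therefore $v\in\phi\mathcal I$. It follows that $\chi(\phi(f\theta_I))\neq0$ for some $I$ and some monomial $f$ of degree $j-1$ in $z$. We must show $|I|\leq2$. The first relation in \eqref{eq:plucker} excludes $|I|=3$, and the second excludes $|I|\geq4$ if $p\neq3$.

If $p=3$, then $\deg f\geq2$. By the first relation, any three of the four terms of $\phi(\theta_a\theta_b\theta_c\theta_d)$ sum to an element of $\mathcal J$. So these four terms are congruent modulo $\mathcal J$. That is, $z_a\theta_b\theta_c\theta_d$ is skew-symmetric in its four indices modulo $\mathcal J$. Then $z_{a'}z_a\theta_b\theta_c\theta_d$ is skew-symmetric in all five indices and also symmetric in $a,a'$, so it lies in $\mathcal J$. This excludes $|I|\geq4$ again.

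\emph{Step 3: $u=\mu(j)$ if $j\geq p$, and $u\in\mathcal S_j$ if $j<p$.} For $a<b$ with $u_b>0$, let $u'$ be obtained from $u$ by moving one unit from position $b$ to position $a$.

If $|u|=j$, then the multidegree $u$ part of $Z_j$ is spanned by $z^u$. We have $E_{ab}z^{u'}=(u_a+1)z^u$. So $u_a=p-1$ whenever $a<b$ and $u_b>0$, which means $u=\mu(j)$.

If $|u|=j+1$, this part is spanned by the differences of the vectors $v_c=z^u\theta_c/z_c$ with $u_c>0$. In particular $u_2>0$. Extend $\chi$ to the span of the $v_c$. The values $\chi_c=\chi(v_c)$ are not all equal, and we may assume $\chi_1=0$. If $u_1=p-1$, then for $b>1$ the vector $z^u\theta_1/z_b$ is singular in $\tilde B$, and $E_{1b}$ sends it to $v_b-v_1$. This forces all $\chi_b=0$. Hence $u_1\leq p-2$, and $p$ is odd.

Let $v'_c$ be the analogue of $v_c$ for $u'$. From $\chi(E_{ab}(v'_c-v'_a))=0$ we get
\[
(u_a+1)\chi_c=u_a\chi_a+\chi_b\qquad(c\neq a,\ u'_c>0).
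\]
If $u_2\geq2$, then $(a,b,c)=(1,2,2)$ gives $\chi_2=0$, and then $(1,2,c)$ gives all $\chi_c=0$. So $u=(u_1,1^k)$ with $k\geq1$. Taking $c=1$ gives $\chi_a+\chi_b=0$ for $2\leq a<b\leq k+1$, which excludes $k\geq3$. If $k=2$, then $(1,2,3)$ gives $(u_1+2)\chi_3=0$, so $u_1=p-2$. Thus $u=(j,1)$ with $j\leq p-2$, or $u=(p-2,1,1)$ with $j=p-1$.

\emph{Step 4: semisimplicity.} Each $u$ allowed by Step 3 has multiplicity one in $\tilde A_j$, this multiplicity being the coefficient of $\tilde\tau_j$ in $\prod_i\tilde\tau_{u_i}$. For $u=\mu(j)$ this is clear. For the others it follows from
\[
\tilde\tau_1\tilde\tau_a=\tilde\tau_{a+1}+\tilde\tau_a+\tilde\tau_{a-1}\quad(1\leq a\leq p-2),\qquad\tilde\tau_1\tilde\tau_{p-1}=\tilde\tau_p+\tilde\tau_{p-2}.
\]
So every simple quotient of $\tilde A_j$ occurs only once as a composition factor. Since $\tilde A_j$ is isomorphic to its dual and to its conjugate, every simple submodule is also a simple quotient. Hence the socle meets the radical trivially. Thus $\tilde A_j$ is a direct sum of distinct simple modules, taken from those of Step 3 and their conjugates. This proves (b).

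For $j<p$, the module attached to $u\in\mathcal S_j$ is $L(\gamma_u+p\varpi)=L(\gamma_u)\otimes FS^+$. The weights of $L(\gamma_u)$ have coordinates of absolute value less than $p/2$. So this module has positive part $x^{-p\varpi}\ch L(\gamma_u)$, and its conjugate has positive part zero. The two elements of $\mathcal S_j$ have sizes of opposite parity, so neither module contains the highest weight of the other. Both therefore occur, which proves (d) for $p\geq5$.

\emph{Step 5: parts (a) and (c).} Repeat the argument with the $\theta_a$ deleted and with semi-invariants in place of singular vectors. The semi-invariants are generated by the $z_a$ and the root vectors $z_ay_b-z_by_a$. So $|u|=j$, and then $u=\mu(j)$. It follows that $A_j$ is the direct sum of $L(\alpha_j)$ and its conjugate, with one summand if they coincide. For $j\leq p-2$ we have $\alpha_j=\beta_j+p\varpi$.

\emph{Step 6: part (d) for $p\leq3$.} The positive part of $\ch\tilde B$ is $x^{-(2p-1)\varpi}\prod_i\sum_{a<p}\tilde\tau_ax_i^a$. We compute modulo $[p](1+t)$. This kills $\tilde\tau_k$ for $k\geq p$ and leaves $\tilde\tau_0,\ldots,\tilde\tau_{p-1}$ independent.

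For $p=2$ we have $\tilde\tau_1^2\equiv1$. So the coefficients of $\tilde\tau_0$ and $\tilde\tau_1$ in the product are $x^\varpi\ch S^+$ and $x^\varpi\ch S^-$, as required.

For $p=3$, the elements $\tilde\tau_0,\tilde\tau_1,\tilde\tau_2$ multiply like the trivial, reflection and sign characters of $\mathfrak S_3\subset\mathrm O_2(\mathbb C)$. The product becomes the class function $g\mapsto\prod_i\det(1+x_ig)$. On a rotation with eigenvalue $\zeta$ it equals $x^\one\sum_{k\in\ZZ}\zeta^k\ch\Lambda^{n-k}W$. On a reflection it equals $x^\one(\ch\Lambda_+^nW-\ch\Lambda^n_-W)$, where $\Lambda^n_\pm W$ are the two halves of $\Lambda^nW$. In odd characteristic these modules are well known to be simple (cf.\ \cite[II.8.21]{Jan}): $\Lambda^{n-k}W=L(\gamma_{(1^k)})$ for $1\leq k\leq n$, $\Lambda^n_+W=L(\gamma_\emptyset)$ and $\Lambda_-^nW=L(\gamma_{(2)})$. Decomposing the class function gives (d).
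\end{proof}

\begin{rem}\label{rem:characters}
The characters of all these simple modules are thus explicit. Those in (a) and (b) are read off from \eqref{eq:chB}, the two summands in (b) being separated by the parity of the multidegree. Taking positive parts in \eqref{eq:chB} gives
\begin{align}
\prod_i\sum_{a\leq p-2}\tau_ax_i^a&\equiv\sum_{j\leq p-2}\tau_j\,x^{(p-2)\varpi}\ch L(\beta_j)\pmod{[p]},\label{eq:ver1}\\
\prod_i\sum_{a\leq p-1}\tilde\tau_ax_i^a&\equiv\sum_{j\leq p-1}\tilde\tau_j\sum_{u\in\mathcal S_j}x^{(p-1)\varpi}\ch L(\gamma_u)\pmod{[p](1+t)}.\label{eq:ver2}
\end{align}
The coefficients on the left are structure constants of the Verlinde algebras used in \cite{KMRR26}.
\end{rem}

\subsection{Interpretations of \texorpdfstring{$K(d,e)$}{K(d,e)}}
Let $M=H^n_{(w_1,\ldots,w_n)}(R)$. It has the basis $z^bw^{-\one-a}$ with $a,b\in\ZZ_{\geq0}^n$, and a monomial with a nonnegative exponent of some $w_i$ is zero in $M$. The defining sequence of $X$ identifies $K(d,e)$ with the kernel of $\omega$ on the span of the monomials with $|a|=d$ and $|b|=e-1$; this is the space computed in \cite[\S2.3]{OD}. The cokernel of the same map is the cohomology in degree $n-1$, and it has character $\kappa(e,d)$.

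Give $\theta^\eta z^bw^{-\one-a}\in S\otimes M$ the level $|b|-|a|$ and the multidegree $a+b+\eta$. The relations \eqref{eq:relations} hold on $S\otimes M$, where their last operator, which we call $\hh$, is multiplication by the level. Divided powers of the operators \eqref{eq:roots} act on Laurent monomials with integer coefficients. So $\U$ acts on $M$ and on $S\otimes M$, preserving the level and commuting with $\omega$ and $\phi$. In particular, $K=\ker(\omega|_M)$ is a $\U$-module, and its level $\ell$ part is the space $K_\ell$ of the introduction.

We regard $\kappa(d,e)$ as a polynomial of degree $d+e-1$ by recording multidegrees, so that
\[
x^{-\one}\ch K=\sum_{d,e}\kappa(d,e)\,t^{e-d-1}.
\]
Its $\SL_n$-character is its image in $A=\ZZ[x_1,\ldots,x_n]^{\mathfrak S_n}/(x_1\cdots x_n-1)$. We write $s_\lambda$ for Schur functions and $\vee$ for the involution $x_i\mapsto x_i^{-1}$.

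\subsection{Known cases}
The following results describe the characters $\kappa(d,e)$. They are not used in our proofs.
\begin{itemize}
\item For $n=3$, let $\mathcal C_p(m)$ be the sum of the monomials $x^a$ with $a_1+a_2+a_3+1=m$ such that every carry in this base-$p$ addition is even. O'Dorney \cite[Theorem 3.7]{OD} proves, for $d\geq e$, that in $A$
\begin{equation}\label{eq:OD}
\kappa(d,e)=\sum_{r\geq1}F^r\mathcal C_p\big(\lfloor e/p^r\rfloor\big)^\vee\cdot s_{p^r+e-d-2,\ p^r+p^r\lfloor e/p^r\rfloor-d-2}.
\end{equation}
\item For $p=2$, there is a formula \cite{GR,KMRR24} in terms of the Nim polynomials $\mathcal N(m)=\sum x^a$, summed over all $a$ with $|a|=2m$ and Nim sum zero.
\item In general, \cite[Theorem 1.3]{KMRR26} gives a functional equation for the generating function of the $\kappa(d,e)$ and solves it, using an infinite product of $2\times2$ matrices of symmetric polynomials.
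\end{itemize}

\section{Spin-carry words}

We first derive a recurrence with no subtraction. To obtain a closed system, we treat $K$ together with two spinor analogues. A \emph{carry} is a symbol $c\in\{0,+,-\}$. Put $(\phi_0,\phi_0')=(\omega,1)$ and $(\phi_\pm,\phi_\pm')=(\phi,\phi)$. In each case $\phi_c$ maps $S^c\otimes M$ to $S^{-c}\otimes M$, the map $\phi'_c$ goes back, and their composite is $\omega$. Define
\[
K^c=\ker\phi_c,\qquad Q^c=K^c/(K^c\cap\im\phi_c'\omega^{p-1}),\qquad P^\pm=K^\pm/(K^\pm\cap\im\phi).
\]
Thus $K^0=K$. A vector of multidegree $u$ in $S^c\otimes M$ contributes $x^{u+\nu_c}$, where $\nu_0=\one$ and $\nu_\pm=\varpi$.

\begin{prop}\label{prop:rec}
There are Laurent polynomials $N_{cc'}$ in $x^{1/2}$ and $t$, with nonnegative coefficients, such that
\begin{align}
\ch K^c&=\sum_{c'\in\{0,+,-\}}N_{cc'}\,F\ch K^{c'},\label{eq:recK}\\
\ch Q^c&=N_{c+}F\ch P^++N_{c-}F\ch P^-.\label{eq:recQ}
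\end{align}
Moreover, $N_{c0}$ is the character of the image of $\phi'_c\omega^{p-1}$ in $S^c\otimes B$, and the kernel of $\phi_c$ on $S^c\otimes B$ has character $N_{c0}+N_{c+}F\ch S^++N_{c-}F\ch S^-$.
\end{prop}
\begin{proof}
Let $R'=\Bbbk[z_i^p,w_i^p]_i$, with homogeneous maximal ideal $\mathfrak m'$. The pair $(\phi_c,\phi_c'\omega^{p-1})$ defines an odd endomorphism $\partial$ of the free $R'$-module $E=(S^c\otimes R)\oplus(S^{-c}\otimes R)$, and $\partial^2=\omega^p$. So $(E,\partial)$ is a matrix factorization of the quadric $F\omega\in R'$. After a shift of the level on the second summand, $\partial$ is homogeneous for weight and level.

We claim that $(E,\partial)$ is a graded direct sum of shifts of $(1,\omega^p)$ and of the three factorizations $(F\phi_{c'},F\phi'_{c'})$. This is the classification of \cite{Kn,BEH}, which was applied to Frobenius pushforwards on quadrics in \cite{Lan,Ach}. We include the argument to keep track of the grading.

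If a matrix entry of $\partial$ is a unit, we split off $(1,\omega^p)$ or $(\omega^p,1)$. Otherwise, write $\partial=\partial_1+\partial_2+\cdots$ according to the degree of the entries in the variables of $R'$. Since $\partial_1^2=F\omega$, the coefficients of $\partial_1$ make $E/\mathfrak m'E$ a graded module over the Clifford algebra $\End(FS)$. Hence $(E,\partial_1)$ is a sum of shifts of the $(F\phi_\pm,F\phi'_\pm)$. The supercommutator with $\partial_1$ makes $\End_{R'}E$ a sum of copies of the Koszul complex of $R'$, which is exact in positive polynomial degree. If $\partial_k$ is the first nonzero term after $\partial_1$, then $\partial_1\partial_k+\partial_k\partial_1=0$. So $\partial_k=\partial_1g-g\partial_1$ for a homogeneous even $g$ with entries of degree $k-1$. Conjugating by $1+g$ removes $\partial_k$ and changes only higher terms. The grading bounds $k$, so the process ends, and the claim follows.

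Let $N_{cc'}$ record the shifts of the summands $(F\phi_{c'},F\phi'_{c'})$. We have $M=R\otimes_{R'}FM$, compatibly with levels if generators of $R$ over $R'$ are given their level in $B$. Tensoring the decomposition with $FM$ gives \eqref{eq:recK} and \eqref{eq:recQ}. Tensoring it with $R'/\mathfrak m'$ gives the last assertion.
\end{proof}

\begin{defn}
A \emph{digit} is a quadruple $D=(c,c',\lambda,m)$ that is listed in Table \ref{tab:digits}, or is the conjugate $(-c,-c',\bar\lambda,m)$ of a listed one. The digits in the first family are self-conjugate and are counted once. We call $c$ the \emph{in-carry} and $c'$ the \emph{out-carry}, and we set
\[
\langle D\rangle=x^{p\nu_{c'}-\nu_c}\,m\,\ch L(\lambda).
\]
The \emph{vacuum digit} is $(+,+,(p-1)\varpi,1)$.

A \emph{spin-carry word} is a sequence $\DD=(D_0,D_1,\ldots)$ of digits $D_i=(c_i,c_{i+1},\lambda_i,m_i)$ such that $c_0=0$ and $D_i$ is the vacuum digit for all large $i$. For any large $r$, put
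\[
\lambda(\DD)=\sum_{i<r}p^i\lambda_i-p^r\varpi,\qquad m(\DD)=\prod_iF^im_i.
\]
\end{defn}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccl}
$c$&$c'$&$\lambda$&$m$&range\\\hline
$0$&$0$&$\alpha_j$&$t^{p-1}\tau_j/[p]$&$p-1\leq j\leq n(p-1)$\\
$+$&$0$&$\alpha_j+\varpi$&$t^{p+s}\,F\tau_{i-1}$&$p\leq j\leq n(p-1)$\\
$-$&$0$&$\alpha_j+\varpi$&$t^{p-1-s}\,F\tau_{i-1}$&$p\leq j\leq n(p-1)$\\
$0$&$+$&$\beta_j$&$t^j$&$0\leq j\leq p-2$\\
$(-1)^{|u|-j}$&$+$&$\gamma_u$&$t^j$&$0\leq j\leq p-1$, $u\in\mathcal S_j$
\end{tabular}
\medskip
\caption{The digits, up to conjugation. In the second and third rows, $j=pi+s$ with $0\leq s\leq p-1$. The polynomials $\tau_j$ are given by \eqref{eq:tau}.}
\label{tab:digits}
\end{table}

Every $m$ has nonnegative coefficients. The coordinates of the weights of $L(\lambda)$ are at most $\lambda_n$ in absolute value. Hence $\langle D\rangle$ is a symmetric polynomial in $x$. If $c'\neq0$, its degree in each $x_i$ is at most $p-1$, and at most $p-2$ when $c=0$.

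\begin{prop}\label{prop:digits}
We have $x^{p\nu_{c'}-\nu_c}N_{cc'}=\sum_D\langle D\rangle$, summed over the digits with in-carry $c$ and out-carry $c'$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:rec}, $N_{c0}$ records the socles of the Jordan blocks of $\omega$ of size $p$ in $B$ if $c=0$. If $c=\pm$, it records the socles lying in $S^c\otimes B$ of the blocks of $\phi$ of size $2p$. The socles of the smaller blocks are recorded by
\begin{equation}\label{eq:small}
N_{c+}F\ch S^++N_{c-}F\ch S^-.
\end{equation}

For $j\geq p-1$, the kernel of $\ee$ on $T(j)$ has character $t^{p-1}\tau_j/[p]$. With Proposition \ref{prop:trunc}(a), this gives the first row of the table. For $j\geq p$, Proposition \ref{prop:osp} shows that the kernel of $\phi$ on $\tilde T(j)$ has character $(t^{p+s}+t^{p-1-s})F\tau_{i-1}$. The levels in the first summand have the parity of $j$, and those in the second have the opposite parity. A vector of $\tilde B$ of multidegree $u$ and level $\ell$ lies in $S^c\otimes B$ for $c=(-1)^{|u|-\ell}$. In $L(\alpha_j+\varpi)$ we have $|u|\equiv j\pmod 2$. Proposition \ref{prop:trunc}(b) now gives the second and third rows and their conjugates.

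The remaining $T(j)$ and $\tilde T(j)$ are single Jordan blocks with socle in level $j$. The weights of $S^c\otimes B$ have coordinates of absolute value less than $p$, so those of $N_{c\pm}$ have absolute value less than $p/2$. Hence the positive part of \eqref{eq:small} is $x^{-p\varpi}N_{c+}$. Parts (c) and (d) of Proposition \ref{prop:trunc}, with the parity rule above, give the last two rows. The terms of \eqref{eq:small} in which only the first coordinate is negative determine $N_{c-}$ in the same way, so $N_{c-}$ is conjugate to $N_{-c,+}$.
\end{proof}

We can now describe the cohomology.

\begin{thm}\label{thm:main}
Let $n\geq3$ and let $p$ be any prime. For every weight $\lambda$, the composition multiplicities of the $\U$-modules $K_\ell=\bigoplus_{e-d-1=\ell}K(d,e)$ are given by
\[
\sum_{\ell\in\ZZ}[K_\ell:L(\lambda)]\,t^\ell=\sum_{\DD:\ \lambda(\DD)=\lambda}m(\DD),
\]
where $\DD$ runs over spin-carry words. Correspondingly, $\kappa(d,e)$ is the part of degree $d+e-1$ of the coefficient of $t^{e-d-1}$ in
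\begin{equation}\label{eq:main}
\sum_\DD\ \prod_{i\geq0}F^i\langle D_i\rangle.
\end{equation}
\end{thm}
\begin{proof}
Let $\mathbf k$ be the column vector of the power series $x^{-\nu_c}\ch K^c$, for $c=0,+,-$. Let $\mathbf N$ be the $3\times3$ matrix of Proposition \ref{prop:digits}. Then \eqref{eq:recK} reads $\mathbf k=\mathbf N\cdot F\mathbf k$.

The only monomial of multidegree $0$ is $w^{-\one}$, so $\mathbf k$ has constant term $(1,1,0)$. For a digit with out-carry $+$, the lowest $x$-degree in $\langle D\rangle$ is $j$ in the fourth row of the table and $|u|$ in the fifth. So the column $+$ of $\mathbf N$ also has constant term $(1,1,0)$. Iterating the recurrence, we obtain
\[
x^{-\one}\ch K\equiv\big(\mathbf N\cdot F\mathbf N\cdots F^r\mathbf N\big)_{0,+}
\]
modulo terms of $x$-degree at least $p^r$. The vacuum digit has $\langle D\rangle=1+(\text{higher terms})$. So the right side is congruent to the part of \eqref{eq:main} that comes from words with $D_i$ equal to the vacuum digit for all $i>r$. Letting $r\to\infty$ shows that \eqref{eq:main} equals $x^{-\one}\ch K$.

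All the weights $\lambda_i$ are restricted, and $-\varpi=(p-1)\varpi+p(-\varpi)$. The normalizing monomials in the $\langle D_i\rangle$ telescope, so \eqref{eq:steinberg} gives
\[
\prod_iF^i\langle D_i\rangle=x^{-\one}\,m(\DD)\ch L(\lambda(\DD)).
\]
Hence $\ch K=\sum_\DD m(\DD)\ch L(\lambda(\DD))$, and this determines the composition multiplicities.
\end{proof}

For example, take $D_0=(0,0,\alpha_{2p-1},t^{2p-1}+t^{-1})$ and $D_1=(0,+,\beta_0,1)$, followed by vacuum digits. This word gives a composition factor $L(\alpha_{2p-1}-p\one)$ of $K_{-1}$, a module that vanishes in characteristic zero. Its lowest piece lies in $K(p,p)$ and is the simple $\SL_n$-module of highest weight $(p-1,p-1,1,0,\ldots,0)$, in agreement with \cite[Theorem 1.6]{GR}.

\section{O'Dorney's conjectures}\label{sec:conj}

\subsection{Primitive cohomology and Prim polynomials}
The Frobenius map $F_K(v)=\omega^{p-1}F(v)$ acts on $K$. With $\mathfrak m=(z,w)$, define
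\[
K^\prim=K/\big(\mathfrak mK+R\cdot F_K(K)\big),
\]
the space of minimal generators of $K$ under $R$ and $F_K$. The definition printed in \cite[\S4.1]{OD} omits $\mathfrak mK$, but the discussion there concerns generators. Without this term, $K(0,2)$ would survive for odd $p$ and contradict \cite[Conjecture 4.1]{OD}. Let $\Prim(m)$ be the character of the image of $K(m-1,m)$ in $K^\prim$.

We first locate the small Jordan blocks. The assertion about $\omega$ below is a special case of \cite[Theorem 1.8]{KMRR26}.

\begin{prop}\label{prop:centered}
The space $P^\pm$ is the level $0$ part of $Q^\pm$. A graded Jordan block of $\omega$ on $M$ of size $j+1<p$ has its socle in level $j$.
\end{prop}
\begin{proof}
The spaces $P^\pm$ and $Q^\pm$ record the socles of the blocks of $\phi$ of size $1$ and of size less than $2p$. We induct on the size of the multidegree $u$, the case $u=0$ being clear. By \eqref{eq:recQ}, Table \ref{tab:digits} and the inductive hypothesis, the multidegree $u$ part of $Q^\pm$ lies in levels $0,\ldots,p-1$.

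Take a block of size $r<2p$ with socle in level $\ell$, and a graded projection $\pi$ onto it that commutes with $\phi$. Then $\pi\hh=\phi(\pi\psi)+(\pi\psi)\phi$ has supertrace zero, so
\[
\ell-(\ell-1)+\cdots\pm(\ell-r+1)\equiv0\pmod p.
\]
For even $r$ the left side is $r/2$, which is impossible. For $r=2j+1$ it is $\ell-j$, so $\ell=j$. This proves the first assertion.

It now follows from \eqref{eq:recQ} that $Q^0$ lies in levels $0,\ldots,p-2$. For a block of $\omega$ of size $j+1<p$, the operator $\pi\hh=[\pi\Delta,\omega]$ has trace zero. So $(j+1)(\ell-j)\equiv0$, and $\ell=j$.
\end{proof}

Call a word \emph{reduced} if $c_i\neq0$ and $m_i=1$ for all $i\geq1$, and \emph{primitive} if moreover $m_0=1$. By Proposition \ref{prop:centered}, the level $0$ part of \eqref{eq:recQ} is a recurrence for $P^\pm$. Iterating it as in the proof of Theorem \ref{thm:main} gives
\begin{equation}\label{eq:Q}
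x^{-\one}\ch Q^0=\sum_{\DD\text{ reduced}}\ \prod_iF^i\langle D_i\rangle.
\end{equation}
As a character formula, \eqref{eq:Q} corresponds to the matrix product in \cite{KMRR26}. The next theorem describes the module, and its first assertion is \cite[Conjecture 4.1]{OD}.

\begin{thm}\label{thm:prim}
The image of $K(d,e)$ in $K^\prim$ is zero unless $d=e-1$. As a $\U$-module,
\[
K^\prim\cong\bigoplus_{\DD\text{ primitive}}L(\lambda(\DD)),
\]
and the summands are pairwise non-isomorphic. For $p=2$ we have $K^\prim\cong L(-\one)$.
\end{thm}
\begin{proof}
Since $R$ is free over $R'$, we have $R\cdot F(K)=\ker\omega^p$. Hence $R\cdot F_K(K)=K\cap\omega^{p-1}M$, and $K^\prim=Q^0/\mathfrak mQ^0$.

Let $v\in K$ have level $j$ and multidegree $u$, with nonzero image in $Q^0$. Then $0\leq j\leq p-2$. Also $p\nmid u_1+1$, because the factor $\langle D_0\rangle$ in \eqref{eq:Q} has degree at most $p-2$ in $x_1$. By \eqref{eq:relations}, the vectors
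\[
v'=j\,\partial_{z_1}v-w_1\Delta v,\qquad v''=j\,\partial_{w_1}v-z_1\Delta v
\]
lie in $K$, and $z_1v'-w_1v''=j(u_1+1)v$. So $v\in\mathfrak mK$ if $j>0$. Since $\mathfrak m$ raises the level, $K^\prim$ is exactly the level $0$ part of $Q^0$. By \eqref{eq:Q}, its composition factors are those stated.

The weight $\lambda(\DD)$ determines all the $\lambda_i$. For odd $p$, a digit of a primitive word is determined by its in-carry and its weight. Indeed $\beta_0\neq\bar\beta_0$, and $\gamma_u=\bar\gamma_{u'}$ would force $|u|\equiv|u'|\pmod2$. For $p=2$ the only primitive word is $(0,+,0,1)$ followed by vacuum digits, and its weight is $-\one$. So $K^\prim$ is multiplicity-free.

Define a symmetric bilinear form on $M$ by pairing $z^bw^{-\one-a}$ with $z^aw^{-\one-b}$ to $1$, and other pairs of monomials to $0$. The adjoint of $z_i$ is $w_i$, and that of $\partial_{z_i}$ is $-\partial_{w_i}$. So $\omega$ is self-adjoint, and divided powers of opposite root vectors are adjoint up to sign. By Proposition \ref{prop:centered}, $K^\prim=K_0/(K_0\cap\omega M)$. The form therefore descends to $K^\prim$ and is nondegenerate on each of its weight spaces.

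For a submodule $N\subset K^\prim$, the modules $N\cap N^\perp$ and $K^\prim/(N+N^\perp)$ have the same character. They have no composition factor in common, so both vanish. Thus every submodule has a complement.
\end{proof}

The following is \cite[Conjecture 4.2]{OD}, with a dual and a Frobenius twist inserted.

\begin{cor}\label{cor:nim}
If $p=2$, then $\Prim(2m)=0$ and $\Prim(2m+1)=F\mathcal N(m)$. If $n=3$, then $\Prim(m)=\mathcal C_p(m)^\vee$ in $A$.
\end{cor}
\begin{proof}
For $p=2$, Theorem \ref{thm:prim} gives $\sum_m\Prim(m)=\prod_{i\geq1}F^i(x^\varpi\ch S^+)$. Here $x^\varpi\ch S^+$ is the sum of the squarefree monomials of even degree, and the claim follows.

For $n=3$ we have $G=\SL_4$, and $L(k\varpi)=\Sym^kS^+$ for $0\leq k\leq p-1$. Relabel the carries $0,+,-$ as the integers $1,0,2$. A digit of a primitive word then has weight $(p-1-c)\varpi$ if $c'=0$, and $(p-3+c)\bar\varpi$ if $c'=2$; it is absent if the coefficient is negative. Expanding the symmetric powers gives, in both cases,
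\[
\langle D\rangle=\sum_b\ \prod_{i=1}^3x_i^{|b|-b_i+\lfloor c/2\rfloor-pc'/2},
\]
summed over $b\in\{0,\ldots,p-1\}^3$ with $\lfloor(|b|+c)/p\rfloor=c'$. In the second case one substitutes $p-1-b_i$ for $b_i$. Now read the successive $b$'s as the base-$p$ digits of a triple $a$. The conditions say that all carries in $a_1+a_2+a_3+1$ are even. The product of the monomials is $\prod_ix_i^{|a|-a_i}$, which has degree $2|a|$ and equals $x^{-a}$ in $A$.
\end{proof}

\subsection{Tiles and the structure of Prim polynomials}
A \emph{tile} \cite[Definition 4.5]{OD} consists of an out-carry in $\{0,\ldots,n-2\}$, an in-carry in $\{0,\ldots,n-2,\END\}$, a partition $v$ with $n$ entries between $0$ and $p-1$, and an integer $\epsilon$. Conjecture 4.6 of \cite{OD} asks for a finite set of tiles such that $\Prim(m)$ is the degree $2m-2$ part of $\sum\prod_i\epsilon_iF^is_{v_i}$. The sum is over sequences of tiles with matching carries that begin with in-carry $\END$ and end with the zero tile repeated forever. Conjecture 4.7 asks that the tiles be (a) stable under appending a zero to $v$, and (b) stable under a duality. The duality sends each integer carry $c$ to $n-2-c$, and complements $v$ with respect to $p-1$, or $p-2$ for $\END$ tiles.

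For $c'\neq0$, let $\Theta_{cc'}$ be the sum of $\langle D\rangle$ over the digits with carries $c,c'$ and with $m=1$. Attach a tile to each term $\epsilon s_v$ in the Schur expansion of $\Theta_{cc'}$, renaming the carries $0,+,-$ as $\END,0,1$.

\begin{thm}\label{thm:tiles}
These tiles satisfy Conjectures 4.6 and 4.7(a) of \cite{OD}. They satisfy Conjecture 4.7(b) when carries are read modulo $2$. The $\END$ tiles are given by
\begin{equation}\label{eq:end}
\Theta_{0\pm}=\sum_{k=0}^{p-1}\ \sum_{\substack{\eta_3,\ldots,\eta_n\in\{0,1\}\\(-1)^{|\eta|}=\pm}}s_{(k-1,\,k-1,\,p\eta_3,\ldots,\,p\eta_n)},
\end{equation}
where here $s_v$ is defined for every integer vector $v$ by the bialternant formula.
\end{thm}
\begin{proof}
Conjecture 4.6 is the level $0$ part of \eqref{eq:Q}, the zero tile being the constant term of $\Theta_{++}$. By \eqref{eq:ver1} and \eqref{eq:ver2}, setting $x_n=0$ in $\Theta_{c+}$ gives the corresponding polynomial in $n-1$ variables. The same holds for $\Theta_{c-}$, since conjugation involves only $x_1$. This is Conjecture 4.7(a). Dualizing $L(\lambda)$ fixes a digit for $n$ even and conjugates it for $n$ odd, which is Conjecture 4.7(b) modulo $2$.

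For \eqref{eq:end}, work modulo $[p]$ and put $f(x)=\sum_{a\leq p-2}\tau_ax^a$. Since $\bar\beta_0=\beta_{p-2}$, formula \eqref{eq:ver1} shows that $\Theta_{0+}$ and $\Theta_{0-}$ are the coefficients of $\tau_0$ and $\tau_{p-2}$ in $\prod_if(x_i)$. We have $(1-[2]x+x^2)f(x)\equiv1+\tau_{p-2}x^p$. Column operations therefore turn $\det\big(x_i^{n-b}f(x_i)\big)$ into the determinant with columns $x^{n-1}f$, $x^{n-2}f$, and $x^{n-b}(1+\tau_{p-2}x^p)$ for $3\leq b\leq n$. Expanding, and using $[a+1][b+1]-[a+2][b]=[a-b+1]$, we get
\[
\prod_if(x_i)\equiv\sum_{p-2\geq a\geq b\geq0}\ \sum_\eta\tau_{a-b}\,\tau_{p-2}^{|\eta|}\,s_{(a,b,p\eta_3,\ldots,p\eta_n)}.
\]
Now $\tau_{p-2}\tau_a\equiv\tau_{p-2-a}$. So the required coefficient consists of the terms with $a=b$ and $(-1)^{|\eta|}=\pm$, together with the terms with $(a,b)=(p-2,0)$ and the opposite parity. The latter are the terms $k=0$ of \eqref{eq:end}, because $s_{(p-2,0,p\eta_3,p\eta_4,\ldots)}=s_{(-1,-1,p(1-\eta_3),p\eta_4,\ldots)}$.
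\end{proof}

\begin{rem}
Suppose $\eta$ has $c$ ones, in the positions $3+c+\lambda^\top_l-l$ for $1\leq l\leq c$. Here $\lambda$ ranges over partitions with at most $n-2-c$ parts, each at most $c$. Moving these columns of the bialternant to the front rewrites the term of \eqref{eq:end} as
\[
(-1)^{|\lambda|}\,s_{(p-2-\lambda_c^\top,\ldots,\,p-2-\lambda_1^\top,\ k+c-1,\ k+c-1,\ \lambda_1,\ldots,\lambda_{n-2-c})}.
\]
This is the pattern of \cite[Conjecture 4.8]{OD}, with $0\leq k\leq p-1$ and with $c$ read modulo $2$. However, vectors that are not partitions must be straightened rather than discarded. For $n=6$ and $p\geq5$, the term $-s_{(p-3,p-3,p-3,1,1,1)}$ arises only by straightening. The homogeneous parts of $\Theta_{0\pm}$ are simple $\SL_n$-characters of the kind studied in \cite{MP}, as was shown in \cite{KMRR26}. We make no claim about Conjecture 4.7(b) with integer carries.
\end{rem}

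\subsection{The structure of general \texorpdfstring{$\kappa(d,e)$}{kappa(d,e)}}
Finally, we extend \eqref{eq:OD} to all $n$ in the form predicted by \cite[Conjecture 4.9]{OD}. The proof rearranges a functional equation equivalent to that of \cite[Theorem 1.3]{KMRR26}, which we rederive in our notation.

Work in $A((\xi^{-1}))[[\zeta]]$, and put $\rho=\zeta/\xi$ and $H=\prod_i(1-\zeta x_i)(1-\xi^{-1}x_i^{-1})$. Let $q_j(m)$ be the character of the image of $K(m-1-j,m)$ in $Q^0$, which is given by \eqref{eq:Q}. Put $\mathbf q_j=\sum_{m\geq1}q_j(m)\xi^{m-1-j}\zeta^m$, and define $P_i(m)\in A$ by
\[
\mathbf P=\sum_{m\geq1,\ i\geq0}P_i(m)\,\xi^{m-1-i}\zeta^m=\frac{H}{(1-\rho)(1-\rho^p)}\sum_{j=0}^{p-2}(1-\rho^{p-1-j})\,\mathbf q_j.
\]
Then $P_0(m)=q_0(m)=\Prim(m)$, and $P_i(m)$ is represented by a polynomial of degree $2m-2+n-i$.

\begin{thm}\label{thm:general}
For all $d\geq0$ and $e\geq1$,
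\[
\kappa(d,e)=\sum_{r\geq0,\ m\geq1,\ i\geq0}F^rP_i(m)\cdot s_{(e-p^rm,\ 0,\ldots,0,\ d+p^r(2-m-n+i)+n-1)},
\]
where the subscript has $n$ entries and the Schur function is zero unless they are weakly decreasing. If $d\geq e$, only terms with $r\geq1$ and $i\leq n-3$ contribute.
\end{thm}
\begin{proof}
Let $\mathbf G=\sum\kappa(d,e)\xi^d\zeta^e$. It lies in our ring, because $K(d,e)=0$ for $d$ large in terms of $e$ \cite[Theorem 1.4]{GR}. We compute the character of $\ker\omega^p$ in two ways, from the Jordan blocks using Proposition \ref{prop:centered}, and from $\ker\omega^p=R\otimes_{R'}FK$. This gives
\[
\sum_{l=0}^{p-1}\rho^{-l}\mathbf G-\sum_{j=0}^{p-2}\ \sum_{l=j+1}^{p-1}\rho^{-l}\mathbf q_j=\frac{FH}{H}\,\xi^{n(p-1)}\zeta^{1-p}\,F\mathbf G.
\]
Multiply by $\xi^{n-1}\rho^{p-1}H/(1-\rho^p)$, and set $\mathbf g=\xi^{n-1}H\mathbf G/(1-\rho)$. The equation becomes $\mathbf g=F\mathbf g+\xi^{n-1}\mathbf P$. Since $\mathbf g$ is divisible by $\zeta$, we conclude that $\mathbf g=\sum_{r\geq0}F^r(\xi^{n-1}\mathbf P)$.

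The series $(1-\rho)/H$ is the character of $R/(\omega)$, namely $\sum_{a,b\geq0}s_{(a,0,\ldots,0,-b)}\zeta^a\xi^{-b}$. Comparing coefficients in $\mathbf G=\xi^{1-n}\mathbf g\,(1-\rho)/H$ gives the formula. A nonzero term has $a+b=e-d-n+1+p^r(n-2-i)\geq0$. For $d\geq e$ this forces $r\geq1$ and $i\leq n-3$.
\end{proof}

For $n=3$ and $d\geq e$, only $i=0$ and $m=\lfloor e/p^r\rfloor$ contribute. Theorem \ref{thm:general} and Corollary \ref{cor:nim} then give a new proof of O'Dorney's formula \eqref{eq:OD}.

\end{document}
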